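\documentclass{article}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}_\e}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\V}{\mathfrak{v}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Oi}{O(\e^\infty)}
\DeclareMathOperator{\sgn}{sgn}

\title{The Asymptotic Development to All Orders\\ of the Cahn--Hilliard Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

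\begin{document}
\maketitle

\begin{abstract}
In every bounded real-analytic domain of dimension $2\le n\le 7$, the mass-constrained Cahn--Hilliard functional has an asymptotic development by $\Gamma$-convergence of infinite order, in powers of $\e^{1/p}$ for some integer $p$. The resulting selection among perimeter minimizers ends after finitely many steps. No uniqueness or nondegeneracy of these minimizers is assumed. Fractional powers do occur, and in some convex planar domains of class $C^\infty$ no power of $\e$ continues the development beyond order $2$.
\end{abstract}

\section{Introduction}

Leoni and Murray \cite{LM,LM2} computed the term of order $2$ in the asymptotic development by $\Gamma$-convergence of the Cahn--Hilliard functional
\begin{equation}\label{F}
F_\e(u):=\int_\Omega W(u)+\e^2|\nabla u|^2\,dx,\qquad u\in H^1(\Omega),
\end{equation}
under the constraint
\begin{equation}\label{mass}
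\int_\Omega u\,dx=m.
\end{equation}
This paper deals with all the remaining terms. Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded, connected, open set with $C^\infty$ boundary, and $W\in C^\infty(\R;[0,\infty))$ satisfies
\begin{align}
&W^{-1}(0)=\{a,b\},\qquad a<b,\qquad W''(a)>0,\qquad W''(b)>0,\label{W1}\\
&W'<0\text{ on }(-\infty,a),\qquad W'>0\text{ on }(b,\infty),\qquad \liminf_{|s|\to\infty}|W'(s)|>0.\label{W2}
\end{align}
The mass lies in the range $a|\Omega|<m<b|\Omega|$.

Let $\F_\e$ equal $F_\e$ on the functions in $H^1(\Omega)$ that satisfy \eqref{mass}, and $\infty$ on the rest of $L^1(\Omega)$. For $E\subset\Omega$ put $u_E:=a\chi_E+b\chi_{\Omega\setminus E}$. By \cite{Modica,Sternberg,FT}, the family $\F^{(1)}_\e:=\F_\e/\e$ is equicoercive in $L^1(\Omega)$ and $\Gamma$-converges to
\[
\F^{(1)}(u):=\begin{cases}2c_W P(E;\Omega)&\text{if }u=u_E\text{ and \eqref{mass} holds},\\ \infty&\text{otherwise},\end{cases}
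\qquad c_W:=\int_a^bW^{1/2}\,ds .
\]
Let $p$ be a positive integer. Following Anzellotti and Baldo \cite{AB}, and allowing non-integer scales as in \cite{BT}, we say that $\F_\e$ has a \emph{development of infinite order with step $1/p$},
\[
\F_\e\sim\sum_{k=0}^\infty\e^{1+k/p}\,\F^{[k]},
\]
if each of the families
\begin{equation}\label{dev}
\F^{[0]}_\e:=\F^{(1)}_\e,\qquad \F^{[k]}_\e:=\frac{\F^{[k-1]}_\e-\min\F^{[k-1]}}{\e^{1/p}}\quad(k\ge1)
\end{equation}
$\Gamma$-converges in $L^1(\Omega)$, as $\e\to0^+$, to a functional $\F^{[k]}$ with finite minimum. The sets $\UU_k$ of minimizers of $\F^{[k]}$ then decrease with $k$, and they contain every limit of minimizers of $\F_\e$.

The set $\UU_0$ corresponds to the solutions of the partition problem, that is, to the sets of least perimeter with the prescribed volume. We call $E$ a \emph{regular critical set} if $u_E$ satisfies \eqref{mass} and $\Sigma:=\overline{\Omega\cap\partial E}$ is a smooth embedded hypersurface of constant mean curvature, with possibly empty boundary $\partial\Sigma=\Sigma\cap\partial\Omega$, along which it is orthogonal to $\partial\Omega$. We write $H_E$ for the sum of its principal curvatures. If $n\le7$, every solution of the partition problem is a regular critical set, by \cite{GMT,Gruter} and elliptic regularity. The second-order result is the following.

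\begin{theorem}[\cite{LM,LM2}]\label{thm:LM}
Let $n\le7$ and $|\Omega|=1$. Suppose that $W''(a)=W''(b)$ and that $W'$ has a single zero in $(a,b)$, at which $W''<0$. Then $\e^{-1}(\F^{(1)}_\e-\min\F^{(1)})$ $\Gamma$-converges to an explicit functional $\F^{(2)}$, which is finite exactly on $\UU_0$. If $W(s)=(1-s^2)^2$, then $\F^{(2)}(u_E)=-H_E^2/9$ on $\UU_0$.
\end{theorem}

Second-order developments with Dirichlet data are studied in \cite{DFL,FKL,CS}. In dimension one all corrections to the first-order term are exponentially small \cite{CGS,BNN}. For $n\ge2$ the higher terms face a real obstacle. Solutions of the partition problem can be degenerate and need not be isolated, so the diffuse interface may settle at a distance much larger than $\e$ from all of them. Our main theorem shows that in analytic domains the whole development exists nonetheless.

\begin{theorem}\label{thm:main}
Let $2\le n\le7$ and let $\partial\Omega$ be real analytic. Then there is an integer $p\ge1$ with the following properties.
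\begin{enumerate}
\item[(i)] $\F_\e$ has a development of infinite order with step $1/p$. In particular, for every $N$,
\[
\min\F_\e=\sum_{k=0}^N\e^{1+k/p}\min\F^{[k]}+o(\e^{1+N/p}).
\]
\item[(ii)] There is $k_0$ such that $\UU_k=\UU_{k_0}$ for all $k\ge k_0$.
\end{enumerate}
\end{theorem}

The potential need not be analytic or symmetric. The bound on $n$ is used only to know that the solutions of the partition problem are regular. We make no claim about a further selection within $\UU_{k_0}$ by effects smaller than every power of $\e$.

Neither the fractional powers nor the analyticity of $\partial\Omega$ can be dispensed with.

\begin{theorem}\label{thm:examples}
Let $n=2$, $W(s)=(1-s^2)^2$, and $\mathcal R(\e):=\min\F_\e-\e\min\F^{(1)}-\e^2\min\F^{(2)}$.
\begin{enumerate}
\item[(i)] There are a strictly convex analytic domain of area one, a mass $m$, and $c>0$ such that $\mathcal R(\e)\le-c\,\e^{7/3}$ for small $\e$.
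\item[(ii)] There are a strictly convex $C^\infty$ domain of area one and a mass $m$ such that $\e^{-2-\beta}\mathcal R(\e)\to-\infty$ for every $\beta>0$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:LM}, $\mathcal R(\e)=o(\e^2)$. Hence the development in (i) contains an exponent in $(2,7/3]$. By (ii), order $2$ is the last order available in the class of all smooth domains.

Theorem \ref{thm:main} rests on a reduction to finitely many variables, which is accurate to all orders and valid in every dimension. We write $\Oi$ for a quantity bounded by $C_N\e^N$ for every $N$, uniformly in the other variables, and $\|\cdot\|_1$ for the norm of $L^1(\Omega)$.

\begin{theorem}\label{thm:reduction}
Let $n\ge2$ and let $E$ be a regular critical set. There exist a closed ball $\B\subset\R^M$ centered at $0$, a Lipschitz map $\Phi:L^1(\Omega)\to\R^M$ with $\Phi(u_E)=0$, a function $G\in C^\infty([0,1]\times\B)$, functions $U_{\e,\xi}$ for $\xi\in\B$ and small $\e>0$, and constants $c,\eta>0$ such that:
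\begin{enumerate}
\item[(i)] $\F^{(1)}_\e(U_{\e,\xi})=G(\e,\xi)+\Oi$. As $\e\to0^+$, $U_{\e,\xi}$ converges in $L^1(\Omega)$, uniformly in $\xi$, to a continuous family $U_{0,\xi}$ with $U_{0,0}=u_E$.
\item[(ii)] If $\|u-u_E\|_1\le\eta$ and $\e\le\eta$, then $\Phi(u)\in\frac12\B$ and
\begin{equation}\label{lower}
\F^{(1)}_\e(u)\ge G(\e,\Phi(u))+c\,\|u-U_{\e,\Phi(u)}\|_1^2-\Oi .
\end{equation}
\item[(iii)] If $\partial\Omega$ is analytic, then each coefficient of the Taylor series $\sum_k\e^kg_k(\xi)$ of $G$ at $\e=0$ is analytic near $\B$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:stable}
Let $n\le7$ and let $\partial\Omega$ be of class $C^\infty$. If every solution of the partition problem has positive second variation on nonzero volume-preserving variations, then the conclusions of Theorem \ref{thm:main} hold with $p=1$.
\end{corollary}

Several ingredients come from earlier work. The functions $U_{\e,\xi}$ are built by matched asymptotics with a corrector along $\partial\Sigma$, in the manner of Abels and Moser \cite{AM,Moser} for the parabolic equation. Exact solutions near nondegenerate interfaces were constructed by Pacard and Ritor\'e \cite{PR}. The main point here is the bound \eqref{lower} for arbitrary competitors. In place of the rearrangements of \cite{LM,LM2}, we use a Weierstrass field (see \cite{AAC} for the Allen--Cahn equation) and the penalization method of \cite{CL,AFM}. A stability inequality uniform in $\e$ was proved for the isoperimetric problem in $\R^n$ by Maggi and Restrepo \cite{MR}. For the perimeter itself, a finite-dimensional reduction and a contrast between analytic and smooth data appear in the work of Chodosh, Engelstein and Spolaor \cite{CES}.

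The series $\sum_k\e^kg_k$ is only formal. For this reason we obtain $p$ and $k_0$ from commutative algebra, adapting the Jacobian criterion \cite[\S30]{Matsumura} and the proof of Greenberg's approximation theorem \cite{Greenberg}.

\section{Localized Partition Problem}\label{sec:local}

In Sections \ref{sec:local}--\ref{sec:lower} we fix a regular critical set $E$, with outer normal $\nu_E$ on $\Sigma$. Let $r$ be the signed distance from $\partial\Omega$, positive in $\Omega$, and let $\nu$ be the outer normal to $\partial\Omega$. Take $\chi\in C^\infty(\Sigma;[0,1])$ equal to $1$ near $\partial\Sigma$ and supported in a thin collar, and set
\[
X(y,t):=x+\chi(y)\big(r(y)-r(x)\big)\nabla r(x),\qquad\text{where }x=y+t\nu_E(y).
\]
Then $X(y,0)=y$, the vector $\partial_tX(y,0)$ is transversal to $\Sigma$, and $r(X(y,t))=r(y)$ for $y$ near $\partial\Sigma$. So for small $t_0$ the map $X$ is a diffeomorphism of $\Sigma\times[-t_0,t_0]$ onto a neighborhood $\NN$ of $\Sigma$ in $\overline\Omega$.

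We use $(y,t)$ as coordinates on $\NN$ and write $dx=J(y,t)\,dy\,dt$. Near $\partial\Sigma$ we write $y=(y',r)$ with $y'\in\partial\Sigma$. If $\partial\Sigma=\emptyset$, all objects attached to it are omitted. If $\partial\Omega$ is analytic, so is $r$. In that case, for small $t_0$,
\begin{equation}\label{hol}
J\text{ and the metric coefficients extend holomorphically in }t\text{, smoothly in }y.
\end{equation}

For a small function $h$ on $\Sigma$ let $\Sigma_h:=\{t+h(y)=0\}$. Let $u_h$ equal $a$ where $t+h<0$, $b$ where $t+h>0$, and $u_E$ outside $\NN$. Define
\[
\omega_h(y):=|\nabla(t+h)|(y,-h(y)),\qquad d_h:=\frac{t+h}{\omega_h},
\]
so that $|\nabla d_h|=1$ on $\Sigma_h$. Put
\[
H[h]:=\operatorname{div}\frac{\nabla d_h}{|\nabla d_h|}\bigg|_{\Sigma_h},\qquad \beta[h]:=\nabla r\cdot\nabla d_h\big|_{\partial\Sigma_h}.
\]
The reduced variables will be moments against the functions given by the next lemma.

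\begin{lemma}\label{lem:poincare}
For every $\theta>0$ there are $C_\theta>0$ and linearly independent $\phi_1,\dots,\phi_M\in C^\infty(\Sigma)$, all vanishing on a common nonempty open set, such that
\[
\int_\Sigma f^2\le\theta\int_\Sigma\big(F_1^2+\|f\|_\infty F_2\big)+C_\theta\sum_{i=1}^M\Big(\int_\Sigma\phi_if\Big)^2
\]
whenever $f\in C^1(\Sigma)$ and $|\nabla f|\le F_1+F_2$ with $F_1,F_2\ge0$.
\end{lemma}

\begin{proof}
Cover $\Sigma$ by coordinate cubes or half-cubes $Q$ of side $l$, with overlap and bi-Lipschitz constants bounded independently of $l$. Choose smooth $\phi_Q$ supported in $Q$, with integral one and $0\le\phi_Q\le C/|Q|$, all vanishing on one very small open set. Let $f_Q:=\int\phi_Qf$. The potential estimate in the proof of \cite[Lemma 7.16]{GT} gives $|f-f_Q|\le I_1+I_2$ on $Q$, where
\[
I_j(y):=C\int_Q|y-\tilde y|^{2-n}F_j(\tilde y)\,d\tilde y .
\]
By Young's inequality, $\|I_1\|_{L^2(Q)}\le Cl\|F_1\|_{L^2(Q)}$ and $\|I_2\|_{L^1(Q)}\le Cl\|F_2\|_{L^1(Q)}$. Also $|f-f_Q|^2\le4I_1^2+4\|f\|_\infty I_2$. Sum over $Q$, take $l$ small, and let the $\phi_i$ be a basis of the span of the $\phi_Q$.
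\end{proof}

The number $\theta$ will be fixed in Lemma \ref{lem:trapped}. Let $\Theta$ be a smooth nondecreasing function equal to $0$ near $(-\infty,a]$ and to $1$ near $[b,\infty)$. Define
\begin{equation}\label{Phi}
\Phi_i(u):=\int_\Sigma\int_{-t_0}^{t_0}\phi_i(y)\big(\Theta(u)-\Theta(u_E)\big)\,dt\,dy .
\end{equation}
The map $\Phi$ is bounded and Lipschitz on $L^1(\Omega)$, and $\Phi_i(u_h)=\int_\Sigma\phi_ih$. For $\lambda=(\lambda_0,\dots,\lambda_M)$ let $\psi_\lambda:=J^{-1}\sum_{i\ge1}\lambda_i\phi_i$ in $\NN$, and $\psi_\lambda:=0$ elsewhere. Critical points of the perimeter with prescribed mass and moments solve
\begin{equation}\label{sharp}
\begin{gathered}
2c_WH[h]+(b-a)\lambda_0+\psi_\lambda|_{\Sigma_h}=0,\qquad\beta[h]=0,\\
\int_\Omega u_h\,dx-m=0,\qquad\Phi(u_h)-\xi=0 .
\end{gathered}
\end{equation}
For $\xi=0$ a solution is $h=0$, $\lambda=\lambda^*:=(-2c_WH_E/(b-a),0,\dots,0)$.

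We call a map into a Fr\'echet space analytic if it is analytic with respect to each continuous seminorm.

\begin{proposition}\label{prop:sharp}
If $\theta$ is small, then for $\xi$ near a closed ball $\B$ centered at $0$ the system \eqref{sharp} has a solution $(h^0,\lambda^0)(\xi)\in C^\infty(\Sigma)\times\R^{M+1}$. It depends smoothly on $\xi$, equals $(0,\lambda^*)$ at $\xi=0$, and satisfies $|h^0|<t_0/32$. The linearization of \eqref{sharp} at this solution is invertible. If $\partial\Omega$ is analytic, the dependence on $\xi$ is analytic.
\end{proposition}

\begin{proof}
Up to nonvanishing factors, the first two equations in \eqref{sharp} are the Euler--Lagrange equation and the natural boundary condition of
\[
h\mapsto2c_W\HH^{n-1}(\Sigma_h)-\lambda_0\int_\Omega u_h\,dx-\sum_{i\ge1}\lambda_i\Phi_i(u_h).
\]
Let $\mathcal Q$ be the second variation at $h=0$ for $\lambda=\lambda^*$. It does not involve the $\phi_i$, and $\mathcal Q(f)\ge c\int|\nabla f|^2-C\int f^2$. By Lemma \ref{lem:poincare}, for small $\theta$ it is positive definite on the functions orthogonal to all the $\phi_i$.

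Let $(\dot h,\dot\lambda)$ be in the kernel of the linearization at $(0,\lambda^*)$. Testing with $\dot h$ gives $\mathcal Q(\dot h)=0$, so $\dot h=0$. Then $\dot\lambda=0$, because $J(\cdot,0),\phi_1,\dots,\phi_M$ are linearly independent. The linearization is an oblique derivative problem with $M+1$ additional unknowns and as many additional equations. It therefore has index zero in H\"older spaces, and is invertible.

The implicit function theorem in $C^{2,1/2}$ gives the solution and the ball. By Schauder theory $h^0(\xi)$ is smooth, and the linearization is invertible on every $C^{k,1/2}$, $k\ge2$. The implicit function theorem in these spaces, applied at each $\xi$, gives smooth dependence. Under \eqref{hol} the system is analytic in $(h,\lambda,\xi)$, and so is the solution.
\end{proof}

\section{Approximate Minimizers}

Put $\E:=F_\e/\e$, with no constraint. We use the following Lagrangian and its Euler--Lagrange operator:
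\[
\LL(u):=\E(u)-\lambda_0\int_\Omega u\,dx-\sum_{i\ge1}\lambda_i\Phi_i(u),\qquad
\A(u):=-2\e\Delta u+\frac{W'(u)}\e-\lambda_0-\psi_\lambda\Theta'(u).
\]
Since $\Theta'$ vanishes near the wells, the moment constraints do not act in the bulk.

Let $z$ solve $z'=W^{1/2}(z)$ with $z(0)=(a+b)/2$, and let $L:=-2\partial_\tau^2+W''(z)$. As $\tau\to\pm\infty$, $z'$ is comparable to $e^{-\gamma_\pm|\tau|}$, where $2\gamma_-^2=W''(a)$ and $2\gamma_+^2=W''(b)$. We need two Fr\'echet spaces. The space $\Sc$ consists of the smooth functions on $\R$ whose derivatives of all orders $\ge0$ are $O((z')^\vartheta)$ for every $\vartheta<1$. The space $\Sc_+$ consists of the smooth functions of $(\rho,\tau)\in[0,\infty)\times\R$ with the corresponding bounds $O((1+\rho)^{-k}z'(\tau)^\vartheta)$ for all $k$ and all $\vartheta<1$.

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item[(i)] If $f\in\Sc\oplus\operatorname{span}\{1,z\}$ and $\int fz'=0$, there is a unique $w$ in the same space with $Lw=f$ and $\int wz'=0$. Its limits at $\pm\infty$ depend only on those of $f$.
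\item[(ii)] If $F\in\Sc_+$ and $f\in\Sc$, there is a unique $(v,\varkappa)\in\Sc_+\times\R$ with
\[
(L-2\partial_\rho^2)v=F,\qquad\partial_\rho v(0,\cdot)+\varkappa z'=f.
\]
\end{enumerate}
Both solution operators are continuous.
\end{lemma}

\begin{proof}
We have $Lz'=0$ and $z'>0$, and the essential spectrum of $L$ is positive. So $L\ge c>0$ on $(z')^\perp\subset L^2(\R)$.

In (ii), the component of $v$ along $z'$ has a prescribed second derivative in $\rho$. There is exactly one rapidly decreasing choice, and the boundary condition then determines $\varkappa$. The orthogonal component exists uniquely in $H^1$ by the Lax--Milgram lemma. To get decay in $\rho$, test its equation with the solution times truncations of $(\rho_0+\rho)^{2k}$, with $\rho_0$ large. To get decay in $\tau$, note that for large $|\tau|$ and small $\delta>0$ the function $(1+\delta e^{-\rho})e^{-\vartheta\gamma_\pm|\tau|}$ is a strict supersolution, also at the boundary. Interpolating between the two bounds and using Schauder estimates, we find $v\in\Sc_+$.

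In (i), subtract from $w$ a combination of $1$ and $z$ to reduce to $f\in\Sc$, and argue in the same way. Continuity follows from the closed graph theorem.
\end{proof}

\begin{proposition}\label{prop:approx}
For $\xi\in\B$ and small $\e$ there are $U=U_{\e,\xi}\in C^\infty(\overline\Omega)$, $h=h_{\e,\xi}$ and $\lambda=\lambda_{\e,\xi}$ with the following properties.
\begin{enumerate}
\item[(i)] $\int_\Omega U\,dx=m$ and $\|\A(U)\|_{L^\infty(\Omega)}+\|\partial_\nu U\|_{L^\infty(\partial\Omega)}+|\Phi(U)-\xi|=\Oi$.
\item[(ii)] $\|U-u_{h^0(\xi)}\|_1=O(\e)$. Uniformly on $\B$, $\E(U)$ has an asymptotic expansion $\sum_k\e^kg_k(\xi)$, with $g_0=2c_W\HH^{n-1}(\Sigma_{h^0})$. The $g_k$ are smooth near $\B$, and analytic if $\partial\Omega$ is.
\item[(iii)] As $(\e,\xi)\to0$, $h\to0$ in $C^\infty$ and $\lambda\to\lambda^*$. For small $(\e,\xi)$ we have $U=z(d_h/\e)+\e Z$ in $\{|t|\le t_0/2\}$, with
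\[
|Z|\le C_0,\qquad\e|\nabla Z|+\e^2|\nabla^2Z|\le C_0\,z'(d_h/\e)^{1/2}.
\]
Outside $\{|t|\le t_0/16\}$ we have $|U-u_E|\le C_0\e$ and $|\nabla U|+|\nabla^2U|=\Oi$. The constant $C_0$ does not depend on $\theta$ or on the $\phi_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1.} We derive a formal system. Let $\mathcal W:=C^\infty(\Sigma;\Sc)\oplus\operatorname{span}\{1,z\}$, where the coefficients of $1$ and $z$ are constants. We look for formal power series $h,\lambda,w,v,\varkappa$ in $\e$, with coefficients
\[
h^k\in C^\infty(\Sigma),\quad\lambda^k\in\R^{M+1},\quad w^k\in\mathcal W,\quad v^k\in C^\infty(\partial\Sigma;\Sc_+),\quad\varkappa^k\in C^\infty(\partial\Sigma),
\]
subject to $\int w^kz'\,d\tau=0$ and $\beta[h]=\e\varkappa$. The ansatz is
\begin{equation}\label{ansatz}
U=z(\tau)+\e w(y,\tau)+\e v(y',\rho,\tau),\qquad\tau=d_h/\e,\quad\rho=r/\e .
\end{equation}
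Substitute $t=-h+\e\omega_h\tau$ in all coefficients and expand by Taylor's formula. Write $|\nabla d_h|^2=1+2\alpha[h]d_h+O(d_h^2)$, so that $\Delta d_h=H[h]+\alpha[h]$ on $\Sigma_h$. Since $2z''=W'(z)$,
\begin{equation}\label{inner}
\A(z+\e w)=Lw-2H[h]z'-2\alpha[h](z'+2\tau z'')-\lambda_0-\psi_\lambda|_{\Sigma_h}\Theta'(z)+\e[\cdots].
\end{equation}
Here and below, $[\cdots]$ is a formal power series whose $k$th coefficient involves only coefficients of the unknowns of index at most $k$.

All coefficients in \eqref{inner} belong to $\mathcal W$. Indeed, $\mathcal W$ is an algebra that contains every $W^{(j)}(z)$. Functions of $y$ and powers of $\tau$ multiply only terms that contain a derivative of $z$, $w$ or $\Theta$, and such terms lie in $C^\infty(\Sigma;\Sc)$.

Near $\partial\Sigma$ we also substitute $r=\e\rho$. On $\partial\Omega$ write $\nabla r\cdot\nabla d_h=\beta[h]+\beta_1[h]d_h+O(d_h^2)$. Using $|\nabla r|=1$ and $\beta[h]=\e\varkappa$, we obtain
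\begin{equation}\label{corner}
\begin{aligned}
\A(U)-\A(z+\e w)&=(L-2\partial_\rho^2)v+\e[\cdots],\\
-\partial_\nu U&=\partial_\rho v|_{\rho=0}+\varkappa z'+\beta_1[h]\tau z'+\e[\cdots].
\end{aligned}
\end{equation}
The coefficients lie in $C^\infty(\partial\Sigma;\Sc_+)$ and $C^\infty(\partial\Sigma;\Sc)$, respectively.

Away from $\Sigma_h$ we regard $U$ as equal to its constant limits $a+\e w(-\infty)$ and $b+\e w(+\infty)$. To expand an integral, subtract the limit of the integrand on each side of $\Sigma_h$. The limits contribute constants times the volumes of the two phases of $u_h$. What remains decays, and is integrated term by term in $\tau$, or in $(\rho,\tau)$ for the terms containing $v$. This gives
\begin{equation}\label{integrals}
\begin{gathered}
\int_\Omega U\,dx=\int_\Omega u_h\,dx+\e[\cdots],\qquad\Phi(U)=\Phi(u_h)+\e[\cdots],\\
\E(U)=2c_W\HH^{n-1}(\Sigma_h)+\e[\cdots].
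\end{gathered}
\end{equation}

\noindent{\bf Step 2.} We solve the formal system. Observe that
\[
\int(z')^2=c_W,\qquad\int(z'+2\tau z'')z'=0,\qquad\int z'=b-a,\qquad\int\Theta'(z)z'=1 .
\]
We require that \eqref{inner} be orthogonal to $z'$, that $\beta[h]=\e\varkappa$, that $\int U=m$, and that $\Phi(U)=\xi$. Together these form the system \eqref{sharp} with right-hand sides $\e[\cdots]$.

Suppose all coefficients of index less than $k$ are known. The coefficient of $\e^k$ in this system determines $(h^k,\lambda^k)$: for $k=0$ we use Proposition \ref{prop:sharp}, and for $k\ge1$ we invert the linearization. The part of \eqref{inner} orthogonal to $z'$ then determines $w^k$, by Lemma \ref{lem:model}(i). Finally, \eqref{corner} determines $(v^k,\varkappa^k)$, by Lemma \ref{lem:model}(ii). By induction all the formal equations are satisfied, and the last line of \eqref{integrals} defines the $g_k$.

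Each $g_k$ is obtained from $(h^0,\lambda^0)$ by finitely many operations of three kinds: continuous multilinear maps independent of $\xi$; substitution of $h^0$ and its derivatives in functions built from $J$ and the metric; and inversion of the linearization of \eqref{sharp}. These preserve smoothness in $\xi$. Under \eqref{hol} they also preserve analyticity. The functions $W$ and $\Theta$ enter only through the fixed functions $z$, $W^{(j)}(z)$ and $\Theta^{(j)}(z)$, so they need not be analytic.

\noindent{\bf Step 3.} By Borel's lemma in Fr\'echet spaces, the five series are the Taylor series at $\e=0$ of smooth functions of $(\e,\xi)$. Insert these functions in \eqref{ansatz}, with $v$ multiplied by a fixed cutoff in $r$. In the region $t_0/2\le|t|\le3t_0/4$, join the result to its two constant limits by a fixed cutoff in $t$.

Because of the decay in $\tau$ and $\rho$, the Taylor remainders in Step 1 are uniform and the cutoffs produce errors $\Oi$. Adding a constant of size $\Oi$ makes the mass exact. This proves (i) and (ii).

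As $(\e,\xi)\to0$, the pair $(w,v)$ converges in its space to $(w^0,v^0)|_{\xi=0}$. This limit is computed from $h=0$ and $\lambda=\lambda^*$, so it does not involve the $\phi_i$. This proves (iii).
\end{proof}

\section{Weierstrass Field and Lower Bound}\label{sec:lower}

Let $U$, $h$, $\lambda$ be as in Proposition \ref{prop:approx}. The goal of this section is the following estimate, in which no constraint is imposed on $u$.

\begin{proposition}\label{prop:stability}
If $\theta$ is small, there are $K_1,c,\eta>0$ such that
\begin{equation}\label{stability}
\LL(u)+K_1|\Phi(u)-\Phi(U)|^2\ge\LL(U)+c\,\|u-U\|_1^2-\Oi
\end{equation}
whenever $\e\le\eta$, $|\xi|\le\eta$, $u\in H^1(\Omega)$ and $\|u-u_E\|_1\le\eta$.
\end{proposition}

The proof needs three lemmas. In the first two, \emph{the constants $C$ do not depend on $\theta$ or on the $\phi_i$}. The required smallness of $(\e,\xi)$ and the terms $\Oi$ may depend on them. In particular, we may assume that $\|\psi_\lambda\|_{C^1(\NN)}\le1$. Fix $\gamma,c_0>0$ such that $W''\ge c_0$ and $\Theta'=0$ within distance $2\gamma$ of the wells. A dot denotes $\partial_s$.

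\begin{lemma}\label{lem:field}
There are $\varphi\in C^\infty(\Sigma;[1,2])$, $s_0\in(0,t_0/64)$ and $R\ge1$, independent of the $\phi_i$, with the following property. Put
\[
\hat t:=\frac{t+h}{\varphi},\qquad\mathcal C_s:=\{x\in\NN:|\hat t+s|<R\e\}.
\]
For small $(\e,\xi)$ there is a smooth family $V_s\in C^\infty(\overline\Omega)$, $|s|\le s_0$, with $V_0=U$, such that:
\begin{enumerate}
\item[(i)] $V_s=z(d_{h+s\varphi}/\e)+O(\e)$ in $\NN$, and $V_s=u_E+O(\e)$ outside $\NN$. Outside $\mathcal C_s$, the function $V_s$ is within $\gamma$ of a well.
\item[(ii)] $\dot V_s>0$ and $\int_\Omega\dot V_s\,dx\le C$. Where $|\hat t+s|\le(R+1)\e$,
\[
C^{-1}\le\e\dot V_s\le C,\qquad\dot V_s=(\varphi+O(\e))\,\partial_tV_s .
\]
\item[(iii)] In $\Omega$ and on $\partial\Omega$, respectively,
\[
\sgn(s)\A(V_s)\ge|s|\,(1-C\chi_{\mathcal C_s})-\Oi,\qquad\sgn(s)\,\partial_\nu V_s\ge\e|s|-\Oi .
\]
\end{enumerate}
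\end{lemma}

\begin{proof}
{\bf Step 1.} We construct the family. Write $d^s:=d_{h+s\varphi}$, $d:=d^0$ and $\tau:=d^s/\e$. For $|t|\le t_0/4$ set $\Psi_s(y,t):=(y,-h+\omega_hd^s(y,t))$, so that $d\circ\Psi_s=d^s$. With a cutoff in $t$, extend $\Psi_s$ to a diffeomorphism of $\overline\Omega$ that is the identity outside $\NN$. It differs from the identity by $O(s)$ in $C^2$.

To choose $\varphi$, write $\partial_\nu d^s-(\partial_\nu d)\circ\Psi_s=s\,q$ on $\partial\Omega\cap\{|t|\le t_0/4\}$, with $q$ smooth. At $h=0$, $s=0$, $t=0$ we have $d=\partial_\nu d=0$, and therefore
\[
q=\partial_\nu(\varphi/\omega_0)-\varphi\,\partial_t(\partial_\nu d).
\]
Here $\nu$ is tangent to $\Sigma$. Choose $\varphi$ with values in $[1,2]$ and with $\partial_\nu\varphi$ so large that this expression is at least $2$. For small $h$ and $s_0$ it follows that
\begin{equation}\label{q}
q\ge1-C|d^s|.
\end{equation}
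Take $\zeta\in C^\infty(\overline\Omega;[1,2])$ with $\partial_\nu\zeta\ge1$. For a large constant $K$ define
\[
V_s:=U\circ\Psi_s+K\e s\zeta .
\]
Then (i) follows from Proposition \ref{prop:approx}(iii), with $R$ determined by $\gamma$.

\noindent{\bf Step 2.} We estimate $\tilde U:=U\circ\Psi_s$. Outside $\{|t|\le t_0/4\}$, its first and second derivatives in $(x,s)$ are $\Oi$, and so is $\A(\tilde U)$.

Inside this set we have $\dot d^s=\varphi/\omega_{h+s\varphi}+O(|d^s|)$ and $|\tau|z'(\tau)\le Cz'(\tau)^{1/2}$. Proposition \ref{prop:approx} and \eqref{q} give
\begin{equation}\label{Utilde}
\begin{gathered}
\partial_s\tilde U=\frac{\varphi\,z'(\tau)}{\e\,\omega_{h+s\varphi}}+O\big(z'(\tau)^{1/2}\big),\qquad
\partial_t\tilde U=\frac{z'(\tau)}{\e\,\omega_{h+s\varphi}}+O\big(z'(\tau)^{1/2}\big),\\
\sgn(s)\,\partial_\nu\tilde U\ge|s|\big(\e^{-1}z'(\tau)-Cz'(\tau)^{1/2}\big)-\Oi .
\end{gathered}
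\end{equation}
The chain rule gives
\[
\e\Delta\tilde U-\e(\Delta U)\circ\Psi_s=\e^{-1}z''(\tau)\big(|\nabla d^s|^2-|\nabla d|^2\circ\Psi_s\big)+O(|s|).
\]
The difference in parentheses vanishes for $s=0$ and on $\{d^s=0\}$, so it is $O(|s|\e|\tau|)$. Hence, in all of $\Omega$,
\begin{equation}\label{AUtilde}
|\A(\tilde U)|\le C|s|+\Oi .
\end{equation}

\noindent{\bf Step 3.} The constants in Step 2 do not depend on $K$. By Young's inequality, each error $C(z')^{1/2}$ in \eqref{Utilde} is at most half of the corresponding main term plus $C'\e$. For large $K$ this gives (ii) and the boundary inequality in (iii). Finally,
\[
\A(V_s)=\A(\tilde U)+Ks\zeta\,W''(V_s)+O(K^2\e|s|),
\]
and $W''(V_s)\ge c_0$ outside $\mathcal C_s$. With \eqref{AUtilde}, this gives the first inequality in (iii) once $K$ is fixed large enough.
\end{proof}

We first prove \eqref{stability} for functions that lie between two nearby members of this family.

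\begin{lemma}\label{lem:trapped}
If $\theta$ is small, there are $\delta\in(0,s_0/2)$ and $K_1,c>0$ such that, for small $(\e,\xi)$, inequality \eqref{stability} holds for all $u\in C^1(\overline\Omega)$ with $V_{-\delta}\le u\le V_\delta$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Define $s\in C^1(\overline\Omega;[-\delta,\delta])$ by $u(x)=V_{s(x)}(x)$. The divergence theorem, applied to the field $2\e\int_0^{s(x)}\dot V_\sigma\nabla V_\sigma\,d\sigma$, gives the Weierstrass identity
\begin{align*}
\LL(u)-\LL(U)={}&\e\int_\Omega\dot V_{s(x)}^2|\nabla s|^2\,dx+\int_\Omega\int_0^{s(x)}\A(V_\sigma)\dot V_\sigma\,d\sigma\,dx\\
&+2\e\int_{\partial\Omega}\int_0^{s(x)}\partial_\nu V_\sigma\,\dot V_\sigma\,d\sigma\,d\HH^{n-1}.
\end{align*}
Call $T$ the first term on the right, and set
\[
N:=\int_\Omega\int_0^{s(x)}\sigma\dot V_\sigma\,d\sigma\,dx,\qquad
N_0:=\int_\Omega\int_0^{s(x)}\sigma\dot V_\sigma\,\chi_{\mathcal C_\sigma}\,d\sigma\,dx .
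\]
Both are nonnegative. By Lemma \ref{lem:field}(iii),
\begin{equation}\label{TN}
\LL(u)-\LL(U)\ge T+N-C_1N_0-\Oi .
\end{equation}
Split the integral $u-U=\int_0^s\dot V_\sigma\,d\sigma$ at $|\sigma|=l$. This gives $\|u-U\|_1\le Cl+N/l$ for every $l>0$, so $\|u-U\|_1^2\le CN$. It remains to show that
\begin{equation}\label{goal}
C_1N_0\le T+K_1|\Phi(u)-\Phi(U)|^2 .
\end{equation}

\noindent{\bf Step 2.} We use the coordinates $(y,\hat t)$ and study one line $y=\text{const}$ at a time. Assume $\e\le\delta$. Put
\[
\hat\tau:=\frac{\hat t+s(y,\hat t)}\e,\qquad T_y:=\frac1\e\int_{\{|\hat\tau|\le R+1\}}|\nabla_{y,\hat t}\,s|^2\,d\hat t .
\]
By Lemma \ref{lem:field}(ii), $\int_\Sigma T_y\,dy\le CT$. We claim that for every $y$ there are numbers $\bar s$ and $e$, with
\begin{equation}\label{ebound}
|\bar s|\le\delta,\qquad0\le e\le\min\{\delta,\,C\delta\,T_y^{1/2}\},
\end{equation}
such that at each point of the line
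\begin{equation}\label{three}
|s-\bar s|\le e,\quad\text{or}\quad\hat t+\min\{s,\bar s\}\ge R\e,\quad\text{or}\quad\hat t+\max\{s,\bar s\}\le-R\e .
\end{equation}

If $T_y\ge1/(16(R+1))$, take $\bar s=0$ and $e=\delta$. Otherwise let $\hat t_*$ be a zero of $\hat\tau$, and take
\[
\bar s:=s(y,\hat t_*)=-\hat t_*,\qquad e:=\e\big((R+1)T_y\big)^{1/2}\le\e/4 .
\]
Move away from $\hat t_*$ within the interval $|\hat t-\hat t_*|\le(R+\frac12)\e$. As long as $|\hat\tau|\le R+1$, the Cauchy--Schwarz inequality gives $|s-\bar s|\le e$, and hence $|\hat\tau|\le R+\frac34$. So the first alternative in \eqref{three} holds on the whole interval.

At the right endpoint we have $\hat\tau\ge R+\frac14$. Suppose that $\hat\tau$ takes the value $R$ farther to the right. Then on some interval, of length $l$, it passes from $R+\frac14$ to $R$ while staying between these values. There $s$ decreases by $l+\e/4$, so
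\[
\e T_y\ge(l+\e/4)^2/l\ge\e,
\]
a contradiction. Thus the second alternative holds to the right of the interval. In the same way, the third holds to the left.

\noindent{\bf Step 3.} We define a height function on $\Sigma$. Let $S$ be smooth and nondecreasing, with $S=0$ on $(-\infty,-R]$ and $S=1$ on $[R,\infty)$. Set
\[
f(y):=\varphi(y)\int\big(S(\hat\tau)-S(\hat t/\e)\big)\,d\hat t,\qquad
\tilde f(y):=\int_{-t_0}^{t_0}\big(\Theta(u)-\Theta(U)\big)\,dt .
\]
By \eqref{three}, $S(\hat\tau)$ lies between the two values $S((\hat t+\bar s\pm e)/\e)$, and $\Theta(u)$ lies between the two values $\Theta(V_{\bar s\pm e})$. By Lemma \ref{lem:field}(ii),
\[
\frac d{d\sigma}\int\Theta(V_\sigma)\,dt=\varphi+O(\e).
\]
Hence
\begin{equation}\label{ff}
|f-\varphi\bar s|\le2e,\qquad|f|\le4\delta,\qquad|\tilde f-f|\le C(e+\e|f|).
\end{equation}

If $\sigma$ lies between $0$ and $s$, and $|\hat t+\sigma|<R\e$, then each alternative in \eqref{three} implies $|\sigma|\le|\bar s|+e$. For fixed $y$ and $\sigma$, the set $\mathcal C_\sigma$ is an interval of length $2R\e$ on which $\dot V_\sigma\le C/\e$. So the line through $y$ contributes at most $C(|\bar s|+e)^2$ to $N_0$. By \eqref{ebound} and \eqref{ff},
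\begin{equation}\label{N0}
N_0\le C\int_\Sigma f^2+C\delta^2T .
\end{equation}

Next let $l_y:=\e^{-1}|\{\hat t:|\hat\tau|\le R\}|$. The integral of $\partial_{\hat t}\hat\tau=(1+\partial_{\hat t}s)/\e$ over this set equals $2R$. Hence $l_y\le2R+(l_yT_y)^{1/2}$, and so $l_y\le4R+T_y$. Differentiating $f$, we find
\begin{equation}\label{gradf}
|\nabla f|\le C|f|+C(l_yT_y)^{1/2}\le C\big(|f|+T_y^{1/2}\big)+CT_y .
\end{equation}

\noindent{\bf Step 4.} Apply Lemma \ref{lem:poincare}, taking as $F_1$ and $F_2$ the two terms on the right of \eqref{gradf}. Since $\int\phi_i\tilde f=\Phi_i(u)-\Phi_i(U)$, we obtain from \eqref{ebound} and \eqref{ff}
\[
\int_\Sigma f^2\le C\theta\Big(\int_\Sigma f^2+T\Big)+C_\theta'\Big(|\Phi(u)-\Phi(U)|^2+\delta^2T+\e^2\int_\Sigma f^2\Big).
\]
The constants $C$ and $C_1$ are independent of $\theta$ and $\delta$, and $C'_\theta$ is independent of $\delta$. Choose first $\theta$, then $\delta$, and then $\e$ small. Together with \eqref{N0} this gives \eqref{goal}.
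\end{proof}

From now on $\theta$ and $\delta$ are fixed. The last lemma is a version, up to the boundary, of the uniform convergence theorem of Caffarelli and C\'ordoba \cite{CC}.

\begin{lemma}\label{lem:uniform}
Let $\e=\e_j\to0^+$, $v_j\to u_E$ in $L^1(\Omega)$, and $\E(v_j)\to2c_WP(E;\Omega)$. Suppose that, for a fixed $\Lambda'$,
\begin{equation}\label{almost}
\E(v_j)\le\E(v)+\Lambda'\|v-v_j\|_1\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
Then, for large $j$, $v_j\in C^1(\overline\Omega)$ and $a-C\e\le v_j\le b+C\e$. Moreover, $v_j\to u_E$ locally uniformly in $\overline\Omega\setminus\Sigma$.
\end{lemma}

\begin{proof}
The bounds follow by comparing $v_j$ with its truncation, using \eqref{W1} and \eqref{W2}. By \eqref{almost}, $v_j$ is a weak solution of $|2\e\Delta v_j-W'(v_j)/\e|\le\Lambda'$ with zero Neumann data. Hence $v_j\in C^1(\overline\Omega)$ and $|\nabla v_j|\le C/\e$. The first-order $\liminf$ inequality in neighborhoods of $\Sigma$ shows that the energy of $v_j$ tends to zero on compact subsets of $\overline\Omega\setminus\Sigma$.

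Let $x_0$ belong to such a compact set. For small $l$ put $\Omega_l:=\{x\in\Omega:|x-x_0|<l\}$ and $e(l):=l^{1-n}\E(v_j;\Omega_l)$. Suppose that $v_j\le(a+b)/2$ on at least half of $\Omega_l$; in the other case exchange the roles of the wells. The coarea formula and the relative isoperimetric inequality give
\[
|\{v_j>(a+3b)/4\}\cap\Omega_l|\le C\,\E(v_j;\Omega_l)^{n/(n-1)}.
\]
On the rest of $\Omega_l$ we have $(v_j-a)^2\le CW(v_j)$. Therefore
\[
\int_{\Omega_l}(v_j-a)^2\,dx\le Cl^n\Big(\frac\e l+e(l)^{1/(n-1)}\Big)e(l).
\]
If $l\ge4\e$, the set $\Omega_l\setminus\Omega_{l/2}$ contains at least $l/(4\e)$ disjoint shells of width $\e$. Choose the one on which $\E(v_j;\cdot)+\e^{-1}\int(v_j-a)^2$ is smallest. In \eqref{almost} take $v=a$ inside this shell and $v=v_j$ outside it, interpolating linearly across it. We get
\[
e(l/2)\le C_2\Big(\frac\e l+e(l)^{1/(n-1)}\Big)e(l)+C_2l .
\]
Thus there are $l_1,R_1>0$ such that, for $R_1\e\le l\le l_1$, the bound $e(l)\le4C_2l$ passes from $l$ to $l/2$. If $l_1$ is small, the bound holds at $l=l_1$ for large $j$. Iterating down to a scale comparable to $\e$, we find
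\[
\e^{-n}\int_{\Omega_\e}W(v_j)\,dx\le C\e .
\]
With the gradient bound, this shows that $W(v_j(x_0))\to0$ uniformly in $x_0$. Continuity of $v_j$ and convergence in $L^1$ identify the well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stability}]
Take $K_1$, $c$ and the error term from Lemma \ref{lem:trapped}. If no $\eta$ works, there are $(\e_j,\xi_j)\to0$ and $u_j\to u_E$ for which \eqref{stability} fails. We omit the index $j$ from $\e$, $U$, $V_s$ and $\LL$.

\noindent{\bf Step 1.} For a large constant $\Lambda$, let $v_j$ minimize over $H^1(\Omega)$ the functional
\begin{multline*}
\mathcal J(v):=\LL(v)+K_1|\Phi(v)-\Phi(U)|^2-c\min\{\|v-U\|_1,1\}^2\\
+\Lambda\big(\|v-U\|_1-\|u_j-U\|_1\big)^+ .
\end{multline*}
A minimizer exists by the direct method. Since $\mathcal J(v_j)\le\mathcal J(u_j)$, inequality \eqref{stability} fails for $v_j$ as well. Since $\mathcal J-\E$ is Lipschitz on $L^1(\Omega)$ uniformly in $j$, \eqref{almost} holds. Since $\mathcal J(v_j)\le\mathcal J(U)$ and $\lambda\to\lambda^*$,
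\begin{equation}\label{penal}
\E(v_j)+(\Lambda-|\lambda_0^*|-c-1)\|v_j-u_E\|_1\le2c_WP(E;\Omega)+o(1).
\end{equation}
So a subsequence converges in $L^1$ to some $u_F$.

Because $\Sigma$ is orthogonal to $\partial\Omega$, the normal $\nu_E$ extends to a smooth field $Y$ on $\overline\Omega$ that is tangent to $\partial\Omega$ and satisfies $|Y|\le1$. The divergence theorem gives
\[
P(F;\Omega)\ge P(E;\Omega)-\|\operatorname{div}Y\|_\infty|E\triangle F|.
\]
For large $\Lambda$, \eqref{penal} therefore forces $v_j\to u_E$ and $\E(v_j)\to2c_WP(E;\Omega)$. Thus Lemma \ref{lem:uniform} applies.

\noindent{\bf Step 2.} We claim that $w:=(v_j-V_\delta)^+$ vanishes for large $j$. On $E\setminus\{|t|<\delta/4\}$ we have $v_j=a+o(1)$ and $V_\delta\ge a-o(1)$. On the rest of $\Omega$ we have $V_\delta=b+o(1)$ and $v_j\le b+o(1)$. So wherever $w>0$, the whole interval $[V_\delta,v_j]$ is within $o(1)$ of one well. On this interval $W$ is convex and $\Theta$ is constant, and such points lie outside $\mathcal C_\delta$. Hence $\Phi(v_j-w)=\Phi(v_j)$ and, by Lemma \ref{lem:field}(iii),
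\[
\LL(v_j)-\LL(v_j-w)\ge\int_\Omega\A(V_\delta)\,w\,dx+2\e\int_{\partial\Omega}w\,\partial_\nu V_\delta\,d\HH^{n-1}\ge\frac\delta2\|w\|_1 .
\]
Since $V_\delta\ge U$, we also have $\|v_j-w-U\|_1=\|v_j-U\|_1-\|w\|_1$. It follows that
\[
0\ge\mathcal J(v_j)-\mathcal J(v_j-w)\ge\Big(\frac\delta2-2c\|v_j-U\|_1\Big)\|w\|_1,
\]
which proves the claim. In the same way $v_j\ge V_{-\delta}$. By Lemma \ref{lem:trapped}, $v_j$ satisfies \eqref{stability}. This contradicts Step 1.
\end{proof}

\section{Power Series with Analytic Coefficients}

Let $\mathcal O$ be the ring of germs of real-analytic functions along a closed ball $\B\subset\R^M$. By Frisch's theorem \cite{Frisch}, the ring of such germs along a compact semianalytic set is Noetherian. Hence $\mathcal O$ and $A:=\mathcal O[[\e]]$ are Noetherian. We write $\partial_i$ for $\partial/\partial\xi_i$.

Every $f\in A$ is the Taylor series at $\e=0$ of a smooth function on $[0,1]\times\B$, which we denote by the same letter. Identities in $A$, including those that involve the $\partial_i$, hold for these functions up to $\Oi$.

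\begin{proposition}\label{prop:algebra}
\begin{enumerate}
\item[(i)] For every $g\in A$ there is a nonzero polynomial $Q$ with coefficients in $\R[[\e]]$ such that $Q(g)$ belongs to the ideal $(\partial_1g,\dots,\partial_Mg)$.
\item[(ii)] For every ideal $I\subset A$ there is an integer $N$ with the following property. Let $\e_j\to0^+$ and $\xi_j\to\xi_*\in\operatorname{int}\B$, and let $f(\e_j,\xi_j)=O(\e_j^N)$ for each $f\in I$. Then, along a subsequence, there are $\xi_j'\to\xi_*$ with $f(\e_j,\xi_j')=O(\e_j^\infty)$ for each $f\in I$.
\end{enumerate}
\end{proposition}

Both parts follow from a Jacobian criterion.

\begin{lemma}\label{lem:jacobian}
Let $\pp\subset A$ be a prime ideal with $\e\notin\pp$.
\begin{enumerate}
\item[(i)] There are $l\ge0$, elements $f_1,\dots,f_l\in\pp$, an $l\times l$ minor $\Delta$ of $(\partial_jf_i)$, and $q\in A$ such that $q\Delta\notin\pp$ and $q\pp\subset(f_1,\dots,f_l)$.
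\item[(ii)] If $g\in A$ and all the $\partial_ig$ lie in $\pp$, then $Q(g)\in\pp$ for some nonzero polynomial $Q$ over $\R[[\e]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $f_1,\dots,f_l\in\pp$ with an $l\times l$ Jacobian minor $\Delta\notin\pp$, with $l$ as large as possible. If $l=0$, put $\Delta=1$. We may assume that $\Delta$ involves the first $l$ variables. Let $\qq\supset\pp$ be maximal among the primes that do not contain $\e\Delta$. Let $S:=A_\qq$, with residue field $\mathbb L$, and let $\mathbb K:=\R((\e))\subset S$.

\noindent{\bf Step 1.} We identify the completion of $S$. Every nonzero prime of the Noetherian domain $A/\qq$ contains $\e\Delta$. By the Artin--Tate theorem \cite[Theorem 146]{Kaplansky}, such a domain has dimension at most one. Since $\e\notin\qq$, each ring $A/(\qq^k+\e A)$ is therefore an Artinian quotient of $\mathcal O$.

The generators of a proper ideal of $\mathcal O$ have a common zero in $\B$, since otherwise the sum of their squares is a unit. So every maximal ideal of $\mathcal O$ is generated by the components of $\xi-\xi_*$ for some $\xi_*\in\B$. By Taylor's formula and the Chinese remainder theorem, an Artinian quotient of $\mathcal O$ is spanned over $\R$ by finitely many polynomials. By $\e$-adic completeness, finitely many polynomials then generate $A/\qq^k$ as an $\R[[\e]]$-module.

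It follows that $\mathbb L=(A/\qq)[1/\e]$ is a finite extension of $\mathbb K$, and that $\mathbb K[\xi]$ maps onto $S/\qq^kS=(A/\qq^k)[1/\e]$. Let $\mathfrak n:=\mathbb K[\xi]\cap\qq S$, and consider the Taylor homomorphism
\[
S\to\mathbb L[[X_1,\dots,X_M]],\qquad f\mapsto\sum_\alpha\frac{\partial^\alpha f\bmod\qq S}{\alpha!}\,X^\alpha .
\]
Because $\mathbb L/\mathbb K$ is separable, the maximal ideal $\mathfrak n$ has $M$ generators whose Jacobian is invertible modulo $\mathfrak n$. So the composition
\[
\mathbb K[\xi]/\mathfrak n^k\to S/\qq^kS\to\mathbb L[[X]]/(X)^k
\]
is bijective. The first arrow is onto, hence both are bijective. Thus $\hat S=\mathbb L[[X]]$, and $\partial_i$ becomes $\partial/\partial X_i$.

\noindent{\bf Step 2.} Since $\Delta$ is a unit of $S$, for each $j>l$ there is a derivation
\[
D_j=\partial_j-\sum_{i\le l}c_{ij}\partial_i,\qquad c_{ij}\in S,
\]
that annihilates $f_1,\dots,f_l$. For $f\in\pp$, the element $\Delta D_jf$ is a Jacobian minor of $f_1,\dots,f_l,f$. By the maximality of $l$, the derivation $D_j$ therefore preserves $\pp S$. In $\hat S$, the elements $f_1,\dots,f_l,X_{l+1},\dots,X_M$ form a system of coordinates, in which $D_j=\partial/\partial X_j$.

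Suppose that $f\in\qq$ and $D_jf\in\pp S$ for all $j>l$. Then $f$ and all its iterated derivatives by the $D_j$ have zero constant term in $\hat S$. Hence
\[
f\in(f_1,\dots,f_l)\hat S\cap S=(f_1,\dots,f_l)S .
\]
Applying this to finitely many generators of $\pp$ and clearing denominators proves (i). For (ii), note that $g$ is algebraic over $\mathbb K$ modulo $\qq$. Choose $Q\ne0$ with $Q(g)\in\qq$, and take $f=Q(g)$. We obtain $Q(g)\in\pp S\cap A=\pp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
(i) Since $A$ is Noetherian, the ideal $(\partial_1g,\dots,\partial_Mg)$ contains a finite product of primes, each of which contains it. For each factor $\pp$ take the polynomial given by Lemma \ref{lem:jacobian}(ii), or the constant polynomial $\e$ if $\e\in\pp$. Let $Q$ be the product of these polynomials.

(ii) Suppose that $I$ is maximal among the ideals for which the statement fails. Then $\e\notin I$, since otherwise the hypothesis is void for $N=2$.

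Suppose that $f_1f_2\in I$ with $f_1,f_2\notin I$. Let $N'$ work for both $I+(f_1)$ and $I+(f_2)$. Then $N=2N'$ works for $I$, because along a subsequence one of the two factors is $O(\e_j^{N'})$. Hence $I$ is prime.

Take $f_i$, $\Delta$, $q$ from Lemma \ref{lem:jacobian}(i). Let $N'$ work for the larger ideal $I+(q\Delta)$. We show that $N:=2N'+1$ works for $I$, which is a contradiction. If $|q\Delta|(\e_j,\xi_j)\le\e_j^{N'}$ along a subsequence, we use the larger ideal. Otherwise $|q|$ and $|\Delta|$ are at least $c\,\e_j^{N'}$ at $(\e_j,\xi_j)$. The matrix with determinant $\Delta$ then has inverse $O(\e_j^{-N'})$, while $f_i=O(\e_j^{2N'+1})$ and second derivatives are bounded. Newton's method gives a common zero $\xi_j'$ of the functions $f_i(\e_j,\cdot)$ with
\[
|\xi_j'-\xi_j|=O(\e_j^{N'+1}).
\]
At this point $|q|\ge c\,\e_j^{N'}/2$. Since $qI\subset(f_1,\dots,f_l)$, every $f\in I$ is $O(\e_j^\infty)$ there.
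\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Take $\Phi$ from \eqref{Phi} and $U_{\e,\xi}$ from Proposition \ref{prop:approx}. Let $U_{0,\xi}:=u_{h^0(\xi)}$, and let $G$ be a smooth function with Taylor series $\sum_k\e^kg_k$. This gives (i) and (iii).

For (ii), $\xi:=\Phi(u)$ is small when $\eta$ is, because $\Phi$ is Lipschitz. We may assume that $\F_\e(u)<\infty$. Then $u$ and $U=U_{\e,\xi}$ have the same mass, and $\Phi(u)-\Phi(U)=\Oi$. So \eqref{stability} reduces to \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu(\e):=\min\F_\e^{(1)}$. This function is continuous for $\e>0$, because $\min\F_\e$ is concave in $\e^2$. Theorem \ref{thm:reduction} applies at every point of the compact set $\UU_0$. Cover $\UU_0$ by finitely many of the open balls $\{\|u-u_E\|_1<\eta\}$, which we call charts. In each chart, Theorem \ref{thm:reduction}(i) gives
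\begin{equation}\label{Gmu}
G(\e,\xi)\ge\mu(\e)-\Oi\qquad\text{for all }\xi\in\B .
\end{equation}

\noindent{\bf Step 1.} We expand $\mu$. For small $\e$, a minimizer $u_\e$ of $\F_\e$ lies in some chart. Put $\xi_\e:=\Phi(u_\e)\in\frac12\B$. By \eqref{lower} and \eqref{Gmu},
\[
G(\e,\xi_\e)=\mu(\e)+\Oi=\min_\B G(\e,\cdot)+\Oi .
\]
Since $\nabla_\xi^2G$ is bounded, it follows that $\nabla_\xi G(\e,\xi_\e)=\Oi$. Apply Proposition \ref{prop:algebra}(i) to the series $g=\sum_k\e^kg_k$ of each chart, and let $Q$ be the product of the resulting polynomials. Then $Q(\mu(\e))=\Oi$.

By the Newton--Puiseux theorem, $Q$ splits over $\mathbb C((\e^{1/p}))$ for some $p$. Represent each distinct root by a continuous function with that asymptotic expansion. The distance from $\mu(\e)$ to the nearest of these functions is $\Oi$, while any two of them are separated by a fixed power of $\e$. Since $\mu$ is continuous, the nearest one is the same for all small $\e$. As $\mu$ is real and bounded, it has an asymptotic expansion
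\[
\hat\mu=\sum_{k\ge0}\mu_k\e^{k/p},\qquad\mu_k\in\R,\qquad\mu_0=\min\F^{(1)}.
\]

\noindent{\bf Step 2.} For $k\ge1$ we prove the $\Gamma$-convergence of
\begin{equation}\label{Fk}
\e^{-k/p}\Big(\F_\e^{(1)}-\sum_{j<k}\mu_j\e^{j/p}\Big).
\end{equation}
Outside $\UU_0$ the $\Gamma$-limit is $\infty$. Let $u_E\in\UU_0$, and apply Theorem \ref{thm:reduction} at $E$ itself. For small $\rho>0$ the function
\[
\e\mapsto\min_{|\xi|\le\rho}\sum_{j\le k}\e^jg_j(\xi)
\]
is continuous and subanalytic on $[0,1]$. Such a function has a convergent Puiseux expansion at $0$ (see \cite{BM}). Hence the limit
\[
\Lambda_k(\rho):=\lim_{\e\to0^+}\e^{-k/p}\Big(\min_{|\xi|\le\rho}G(\e,\xi)-\sum_{j<k}\mu_j\e^{j/p}\Big)
\]
exists. It is nonincreasing in $\rho$, and it lies in $[\mu_k,\infty]$ by \eqref{Gmu}.

If $u_\e\to u_E$, then $\Phi(u_\e)\to0$. So by \eqref{lower} the $\Gamma$-$\liminf$ of \eqref{Fk} at $u_E$ is at least $\sup_\rho\Lambda_k(\rho)$. For the opposite inequality, take $U_{\e,\xi}$ with $\xi$ a minimum point of $G(\e,\cdot)$ on $\{|\xi|\le\rho\}$, and let $\rho\to0$ by a diagonal argument. Thus the $\Gamma$-limit exists and equals $\sup_\rho\Lambda_k(\rho)$.

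By equicoercivity, the $\Gamma$-limit attains its minimum, which is the limit $\mu_k$ of the minima of \eqref{Fk}. By induction on $k$, \eqref{Fk} is the family $\F^{[k]}_\e$ in \eqref{dev}. This proves (i).

\noindent{\bf Step 3.} In each chart apply Proposition \ref{prop:algebra}(ii), with $\e^{1/p}$ as the formal variable, to the ideal generated by $g-\hat\mu$. Let $k_0\ge1$ be at least as large as each of the resulting integers.

Let $u\in\UU_{k_0}$, and fix a chart that contains $u$. There are $\e_j\to0^+$ and $u_j\to u$ with
\[
\F^{(1)}_{\e_j}(u_j)=\mu(\e_j)+o(\e_j^{k_0/p}).
\]
Put $\xi_j:=\Phi(u_j)$, so that $\xi_j\to\xi_*:=\Phi(u)\in\frac12\B$. By \eqref{lower} and \eqref{Gmu},
\[
G(\e_j,\xi_j)-\mu(\e_j)=o(\e_j^{k_0/p}),\qquad\|u_j-U_{\e_j,\xi_j}\|_1\to0 .
\]
In particular $u=U_{0,\xi_*}$. By the choice of $k_0$, along a subsequence there are $\xi_j'\to\xi_*$ with $G(\e_j,\xi_j')=\mu(\e_j)+O(\e_j^\infty)$. The functions $U_{\e_j,\xi'_j}$ converge to $u$. The $\liminf$ inequality then gives $\F^{[k]}(u)\le\mu_k$ for every $k$. So $u\in\UU_k$ for every $k$, which proves (ii).
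\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Let $u_E\in\UU_0$ and $\dot\xi\ne0$. The variation $\dot h:=\nabla_\xi h^0(0)\dot\xi$ preserves volume, and it is nonzero because $\int\phi_i\dot h=\dot\xi_i$. We have $\nabla g_0(0)=0$ and $\nabla^2g_0(0)[\dot\xi,\dot\xi]=\mathcal Q(\dot h)>0$. By the implicit function theorem, for small $\rho$ the function $G_E(\e):=\min_{|\xi|\le\rho}G(\e,\xi)$ is smooth up to $\e=0$, and its germ there does not depend on $\rho$.

If $u\in\UU_0$ is close to $u_E$, then \eqref{lower} along a recovery sequence gives
\[
g_0(0)\ge g_0(\Phi(u))+c\,\|u-U_{0,\Phi(u)}\|_1^2,
\]
and so $u=u_E$. Hence $\UU_0$ is finite, and $\mu=\min_EG_E+\Oi$ has an expansion in integer powers. The limits $\Lambda_k(\rho)$ exist because $G_E$ is smooth, so Step 2 above applies with $p=1$. The sets $\UU_k$ stabilize because they are finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
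{\bf Step 1.} We perturb the unit disk. Let $\Omega_f$ be bounded by the polar graph of radius $1+f$, with $f$ smooth and small in $C^3$. For $0<\alpha<\pi/2$, the arc orthogonal to the unit circle at the angles $\theta\pm\alpha$ has curvature $\cot\alpha$. It cuts off a cap of area $\V(\alpha)$, with $\V'>0$. These caps are the solutions of the partition problem in the disk.

Let $\alpha$ be near $\alpha_0:=\pi/3$. By the implicit function theorem, exactly one nearby circular arc leaves $\partial\Omega_f$ orthogonally at the angle $\theta-\alpha$ and cuts off the area $\V(\alpha)$. Let $\ell_f(\theta,\alpha)$ be its length. It depends continuously, in $C^2$, on $f\in C^3$.

Since $\Omega_f$ is strictly convex, the interface of a solution of the partition problem is connected \cite{SZ}. It is thus a single orthogonal arc, which by compactness is close to one of the arcs of the disk. So the solutions with area $\V(\alpha_0)$ correspond to the minimum points of $\ell_f(\cdot,\alpha_0)$.

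By the first variation formulas for length and area, the derivative of $\ell_f$ at $f=0$ is
\[
\mathcal K_\alpha f(\theta)=f(\theta+\alpha)+f(\theta-\alpha)-\cot\alpha\int_{\theta-\alpha}^{\theta+\alpha}f .
\]
This operator multiplies the $j$th harmonic by $k_j(\alpha)=2\cos j\alpha-\frac2j\cot\alpha\sin j\alpha$, with $k_0=2-2\alpha\cot\alpha$. In particular,
\[
k_2=-2\sin^2\alpha,\qquad k_3=-\tfrac{16}3\cos\alpha\sin^2\alpha,\qquad k_4=-2(6\cos^2\alpha-1)\sin^2\alpha .
\]
At $\alpha_0$ we have $k_j\ne0$ for $j=0,2,3,4,5$. There $k_j'/k_j-2\cot\alpha$ equals $0$, $-\sqrt3$, $-6\sqrt3$ for $j=2,3,4$.

\noindent{\bf Step 2.} We construct the analytic domain. Let
\[
F(\theta):=(32+16\cos\theta)\sin^4\theta+(1-\cos\theta)^2+\sigma\big(\tfrac72\sin2\theta-4\sin3\theta+\tfrac54\sin4\theta\big).
\]
This trigonometric polynomial has degree $5$ and no first harmonic. So $F=\mathcal K_{\alpha_0}\tilde f$ for a trigonometric polynomial $\tilde f$ of the same kind. The term with $\sigma$ is $O(\theta^5)$, and it contributes $-18\sqrt3\,\sigma$ to $\partial_\theta\partial_\alpha\mathcal K_\alpha\tilde f$ at $(0,\alpha_0)$. Fix a small $\sigma$ for which this mixed derivative is nonzero and $F$ is comparable to $\theta^4$ on $[-\pi,\pi]$.

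The function $\eta^{-1}(\ell_{\eta\tilde f}-\ell_0)$ extends smoothly to $\eta=0$, with value $\mathcal K_\alpha\tilde f$. By the implicit function theorem, for small $\eta$ we can adjust the coefficients of $\cos2\theta$, $\sin2\theta$, $\sin3\theta$ in $\tilde f$ so that its first three $\theta$-derivatives still vanish at $(0,\alpha_0)$. For small $\eta>0$ we obtain a trigonometric polynomial $f$ such that $\ell(\theta):=\ell_f(\theta,\alpha_0)$ satisfies
\begin{equation}\label{cusp}
c\,\theta^4\le\ell(\theta)-\ell(0)\le C\theta^4\quad\text{on }[-\pi,\pi],\qquad\partial_\theta\partial_\alpha\ell_f(0,\alpha_0)\ne0 .
\end{equation}

\noindent{\bf Step 3.} We modify $\Omega_f$ to get the smooth domain. Let $\Gamma(\theta,\kappa,s)$ be the point at arclength $s$ on the arc of curvature $\kappa$ that leaves $\partial\Omega_f$ orthogonally at the angle $\theta-\alpha_0$. Let $\mathbf n$ be the normal to this arc. Consider a family of such arcs, with curvatures $\kappa(\theta)$ and lengths $\ell(\theta)$, whose final points trace the boundary. It cuts off a constant area exactly when
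\[
\int_0^{\ell(\theta)}\big(\partial_\theta\Gamma+\kappa'(\theta)\,\partial_\kappa\Gamma\big)\cdot\mathbf n\,ds=0 .
\]
Since $\partial_\kappa\Gamma\cdot\mathbf n$ has a fixed sign, this is a regular differential equation for $\kappa$. The arcs of Step 2 satisfy it.

On a small fixed interval $|\theta|\le\theta_0$, solve the equation with the same $\kappa(0)$ and with $\ell$ replaced by
\[
\ell^*(\theta):=\ell(0)+e^{-\delta^2/\theta^2}\big(\ell(\theta)-\ell(0)\big).
\]
By \eqref{cusp}, $\ell^*\to\ell$ in $C^3$ as $\delta\to0$. So the new final points trace a smooth polar graph near the angle $\alpha_0$, which tends to $\partial\Omega_f$ in $C^3$. Join it to $\partial\Omega_f$ by a fixed cutoff, keeping the part traced for $|\theta|\le\theta_0/2$. Then add a small bump near the angle $0$, so that the common area of the caps is again $\V(\alpha_0)$.

The resulting function $f^*$ tends to $f$ in $C^3$, and $\ell_{f^*}(\theta,\alpha_0)=\ell^*(\theta)$ for $|\theta|\le\theta_0/2$. Fix $\delta$ small. Then $\theta=0$ is still the only minimum point, and the mixed derivative there is still nonzero. But now
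\begin{equation}\label{flat}
\ell_{f^*}(\theta,\alpha_0)-\ell_{f^*}(0,\alpha_0)=O(|\theta|^N)\qquad\text{for every }N .
\end{equation}

\noindent{\bf Step 4.} We estimate the energy. Rescale either domain to have area one. Write $\ell(\theta,\V)$ for the length as a function of the area of the cap. Let $\V_0$ correspond to $\alpha_0$, and put $m:=1-2\V_0$. The partition problem has a unique solution, with curvature $\kappa_0=\partial_\V\ell(0,\V_0)\ne0$. Here $2c_W=8/3$ and $z=\tanh$. By Theorem \ref{thm:LM},
\[
\min\F^{(1)}=\tfrac83\ell(0,\V_0),\qquad\min\F^{(2)}=-\kappa_0^2/9 .
\]

Let $d$ be the signed distance from the circle containing the arc with parameters $(\theta,\V)$, negative in the cap. Consider $u=z(d/\e)+\e k$, with $k$ a bounded constant. The function $z$ is odd, and the length of $\{d=s\}\cap\Omega$ is smooth near $s=0$. So the coarea formula gives
\[
\E(u)=\tfrac83\ell(\theta,\V)+4\e k^2+O(\e^2),\qquad\int_\Omega u\,dx=1-2\V+\e k+O(\e^2).
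\]
Take $\V=\V_0+\e\zeta$ with $\zeta:=-\partial_\V\ell(\theta,\V_0)/12$. Choose $k=2\zeta+O(\e)$ so that the mass is $m$. Then, uniformly in $\theta$,
\[
\min\F^{(1)}_\e\le\tfrac83\ell(\theta,\V_0)-\tfrac\e9\big(\partial_\V\ell(\theta,\V_0)\big)^2+C\e^2 .
\]
The function $(\partial_\V\ell)^2$ has nonzero $\theta$-derivative at $(0,\V_0)$. So for small $\theta$ of the appropriate sign,
\[
\e^{-1}\mathcal R(\e)\le\tfrac83\big(\ell(\theta,\V_0)-\ell(0,\V_0)\big)-c\,\e|\theta|+C\e^2 .
\]
In the analytic domain, let $|\theta|$ be a small multiple of $\e^{1/3}$ and use \eqref{cusp}. This gives (i). In the smooth domain we may assume $\beta<1$. Taking $|\theta|=\e^{\beta/2}$ and using \eqref{flat} gives (ii).
\end{proof}

\end{document}
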